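# Knots with at most eight crossings up to concordance: a proof by hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collins, Kirk and Livingston determined the subgroup of the concordance group generated by knots with at most eight crossings. We give a complete proof that needs neither a computer nor a search through metabolizers. The main step is a short averaging lemma, which reduces a slice sum with any number of summands to a test on two of them.

## 1. The theorem and what is new

Let $\phi:\mathcal C\to\mathcal G$ be Levine's map from the concordance group to the algebraic concordance group. Let $\mathcal C_8$ be generated by the 36 knots $3_1,\dots,8_{21},8_{17}^r$. Choose mirror images so that $3_1,7_2,8_{11},8_{15},8_{21}$ have positive signature and $8_{10}$ has negative signature. Put
$$A=8_{15}-7_2-3_1,\qquad B=8_{21}-8_{18}-3_1,\qquad C=8_{17}-8_{17}^r .$$
The following elements form a basis of the free abelian group on the 36 knots.

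| Row | Elements | Order in $\mathcal C$ | Order in $\mathcal G$ |
|---|---|---|---|
| 1 | $3_1,5_1,5_2,6_2,7_1,\dots,7_6,8_2,8_4,8_5,8_6,8_7,8_{14},8_{16},8_{19}$ | $\infty$ | $\infty$ |
| 2 | $4_1,6_3,8_3,8_{12},8_{17},8_{18}$ | 2 | 2 |
| 3 | $7_7$ | $\infty$ | 4 |
| 4 | $8_1,\ 8_{13},\ A$ | $\infty$ | 2 |
| 5 | $B$ | $\infty$ | 1 |
| 6 | $C$ | 2 | 1 |
| 7 | $6_1,8_8,8_9,8_{20},\ 8_{10}+3_1,\ 8_{11}-3_1$ | 1 | 1 |

**Theorem** (Collins–Kirk–Livingston [CKL]). *Both $\mathcal C_8$ and $\phi(\mathcal C_8)$ are the direct sums of the cyclic groups generated by these elements, with the orders shown. Thus*
$$\mathcal C_8\cong(\mathbb Z^{18}\oplus\mathbb Z_2^6)\oplus(\mathbb Z^5\oplus\mathbb Z_2).$$
*The first summand injects into $\mathcal G$, the $\mathbb Z^5$ has image $\mathbb Z_4\oplus\mathbb Z_2^3$, and the last $\mathbb Z_2$ maps to zero. Moreover, $\phi(\mathcal C_8)$ is a direct summand of $\mathcal G$.*

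Our proof works in both the smooth and the topological locally flat category.

**Earlier work.** The proof in [CKL] is given in summary. Its algebraic part uses signatures at 70 points and Levine's $p$-adic invariants. Its geometric part draws on separate arguments for $7_7$ (Livingston–Naik [LN1]), for $8_1$ and $2\cdot 8_{13}$ (Tamulis [T]), and for $C$ (Kirk–Livingston [KL2]). It finishes with further twisted Alexander polynomial computations and "detailed work at identifying possible metabolizers". Collins's thesis [C] develops the criteria and computations, relying on machine factorization over cyclotomic fields. I know of no later simplification.

**What is new.**

1. Lemma 1 replaces the analysis of metabolizers of arbitrarily long sums. It settles $7_7$ and $A$ from linking forms alone, and reduces each of $8_1,8_{13},B$ to one pair of characters. Collins's criteria also end by comparing two characters, but they need extra hypotheses on the factors of the twisted polynomials.
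2. No polynomial is factored over a cyclotomic field. Irreducibility is visible modulo $p$, so only one coefficient has to be compared. This also gives a hand proof that $C\ne0$.
3. Splitting three Seifert forms into $2\times2$ blocks determines $\phi(A)$ and $\phi(B)$ directly.

Averaging over subgroups is used for Heegaard Floer correction terms in [GRS], and Lemma 1 is in the spirit of Ward's work on divisible codes [Wa]. Congruences modulo $p$ for twisted polynomials appear in [HM].

**What is assumed.** We use general facts from the theories of Levine and Casson–Gordon, stated below, and standard knot table data [R]. Like [CKL], we use the classical facts that row 7 is smoothly slice (the last two entries are due to Conway [Co]) and that row 2 is negative amphicheiral. Hence rows 2 and 6 are killed by 2, and $C=8_{17}+8_{17}^r$. No result saying that a particular knot is not slice is assumed.

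## 2. Reduction to two summands

Let $q\in\{2,3\}$, let $p>3$ be prime, and let $\zeta=e^{2\pi i/p}$. Give $\mathbb Q(\zeta)[s^{\pm1}]$ the involution $\zeta\mapsto\zeta^{-1}$, $s\mapsto s^{-1}$. Write $\doteq$ for equality up to units. A *norm* is a polynomial $\doteq f\bar f$. A self-conjugate irreducible polynomial has even multiplicity in a norm.

Let $\Sigma_q(K)$ be the $q$-fold branched cover, and let $\chi:H_1(\Sigma_q(K))\to\mathbb F_p$ be a character. Let $\delta(K,\chi)$ be the twisted Alexander polynomial of [KL1], divided by $1-s$ when $\chi\neq0$. For $q=2$, let $\tau(K,\chi)\in\mathbb Q$ be the Casson–Gordon signature, written $\sigma_1\tau$ in [CG]. We use these standard properties.

- **(F1)** If $K$ is topologically slice, there is a deck-invariant subgroup $M=M^\perp$ for the linking form of $\Sigma_q(K)$ with the following property. If $\chi$ vanishes on $M$, then $\delta(K,\chi)$ is a norm and, for $q=2$, $\tau(K,\chi)=0$. In both statements $M$ is the kernel of the map to the homology of the branched cover of $B^4$. See [CG], [KL1], [HKL, Theorem 8.1].
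- **(F2)** Under connected sum, $\tau$ is additive [G] and $\delta$ is multiplicative up to norms [KL1, KL2].
- **(F3)** We have $\tau(K,0)=0$. If $p$ divides $\det K$ exactly once and $\chi\ne0$, then $\tau(K,\chi)\ne0$. This holds because $\tau$ modulo $\mathbb Z$ records the self-linking of $\chi$ [LN2, 2.5–2.6].
- **(F4)** The polynomial $\delta(K,\chi)$ is self-conjugate up to units. For $k\neq0$, the substitution $\zeta\mapsto\zeta^k$ turns it into $\delta(K,k\chi)$. The roots of $\delta(K,0)$ are the $q$th powers of the roots of $\Delta_K$ [KL1, HKL].

**Lemma 1.** *Let $M=M^\perp\subset\mathbb F_p^n$ for the dot product. Let $f_1,\dots,f_n:\mathbb F_p\to\mathbb Q$ satisfy $\sum_i f_i(x_i)=0$ for all $x\in M$, with $f_1$ nonconstant. Then $M$ contains a vector $e_1+\iota e_j$ with $j\ne1$ and $\iota^2=-1$.*

*Proof.* Suppose that for every $j\neq1$ the coordinates $x_1,x_j$ are linearly independent on $M$. Then on each slice $\{x\in M:x_1=u\}$, each $x_j$ takes all values equally often. Averaging over the slice gives
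$$f_1(u)=-\frac1p\sum_{j\ne1}\ \sum_{v\in\mathbb F_p}f_j(v).$$
This is independent of $u$, a contradiction. So some nonzero vector $ae_1+be_j$ lies in $M^\perp=M$. It satisfies $a^2+b^2=0$, so $a\neq0$, and we divide by $a$. ∎

**Proposition 2.** *Let $q=2$. Suppose a connected sum of knots with squarefree determinants is slice. Call a summand* active *if $p$ divides its determinant. Suppose there are active summands, and that their linking forms on $p$-torsion are all isomorphic.*

*(a) Then $p\equiv1\pmod4$.*

*(b) If all active summands are copies of one knot $J$, and $\iota^2=-1$ in $\mathbb F_p$, then for every character $\chi$ of $J$,*
$$\tau(J,\chi)+\tau(J,\iota\chi)=0\quad\text{and}\quad\delta(J,\chi)\,\delta(J,\iota\chi)\text{ is a norm.}\tag{$*$}$$

*Proof.* The $p$-primary homology of the double cover is $\mathbb F_p^n$, with one coordinate for each active summand. In suitable coordinates its linking form is a multiple of the dot product. Identify characters with vectors by linking. The characters in (F1) then form a subspace $M=M^\perp$.

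By (F1)–(F3), Lemma 1 applies to the functions $\tau$ of the active summands. So $-1$ is a square modulo $p$, which is (a).

For (b), the two square roots of $-1$ are inverse to each other. After reordering the summands, $M$ therefore contains $(\chi,\iota\chi,0,\dots,0)$ for every $\chi$. This gives the first equation. Comparing with the zero character shows that $\delta(J,\chi)\delta(J,\iota\chi)$ equals $\delta(J,0)^2$ up to norms, and $\delta(J,0)^2$ is a norm. ∎

Part (a) recovers the theorem of [LN1] for these knots and primes. The only other geometric input is the following, proved in Section 5.

**Proposition 3.** *Condition $(*)$ fails for some $\chi$ when $(J,p)$ is $(8_1,13)$, $(8_{13},29)$ or $(8_{21},5)$. Also, $C\neq0$.*

## 3. The image in the algebraic concordance group

By Levine and Milnor [L, M], $\mathcal G$ embeds in $\bigoplus_fW(E_f)$. Here $f$ runs over symmetric irreducible polynomials, and $W(E_f)$ is the Witt group of Hermitian forms over $E_f=\mathbb Q[t^{\pm1}]/(f)$. The class $[V]$ of a Seifert matrix, or of a nonzero rational multiple of one, depends only on its rational congruence class. Its $f$-component is zero if $f\nmid\Delta$, and has rank one if $f$ is a simple factor. A class whose signatures all vanish is killed by 4.

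Reversing a knot conjugates these Hermitian forms. They are diagonalizable, so $\phi(C)=0$.

For an odd prime $p$, the second residue of $V+V^T$ defines a homomorphism $\partial_p$ to $W(\mathbb F_p)$ [S]. It vanishes on $K$ if $p\nmid\det K$. If $p$ divides $\det K$ exactly once, it gives the linking form on the $p$-torsion of $H_1(\Sigma_2(K))$, up to a universal sign. For $p\equiv3\pmod4$, a rank one form generates $W(\mathbb F_p)\cong\mathbb Z_4$.

We write Alexander polynomials in $x=t-2+t^{-1}$, with constant term 1. The unit circle corresponds to $-4\le x\le0$. Such a polynomial that is irreducible in $x$ is either irreducible in $t$ or equal to $g(t)g(t^{-1})$. In the second case it is nonnegative on $[-4,0]$ and is a square at $-4$.

### 3.1. Row 1

The table gives the Alexander polynomials, omitting a factor $1+x$ for $8_5$ and $8_{19}$.

| Knot | Polynomial | Knot | Polynomial | Knot | Polynomial |
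|---|---|---|---|---|---|
| $3_1$ | $1+x$ | $7_3$ | $1+5x+2x^2$ | $8_5$ | $1-2x-x^2$ |
| $5_1$ | $1+3x+x^2$ | $7_4$ | $1+4x$ | $8_6$ | $1-2x-2x^2$ |
| $5_2$ | $1+2x$ | $7_5$ | $1+4x+2x^2$ | $8_7$ | $1+2x+3x^2+x^3$ |
| $6_2$ | $1-x-x^2$ | $7_6$ | $1+x-x^2$ | $8_{14}$ | $1-2x^2$ |
| $7_1$ | $1+6x+5x^2+x^3$ | $8_2$ | $1-3x^2-x^3$ | $8_{16}$ | $1+x+2x^2+x^3$ |
| $7_2$ | $1+3x$ | $8_4$ | $1-3x-2x^2$ | $8_{19}$ | $1+4x+x^2$ |

These polynomials are distinct and irreducible. Each is negative at $-1$ or $-4$, so each has a root on the unit circle. The signatures at one such root of each give a map $\mathcal G\to\mathbb Z^{18}$. Its matrix on row 1 is triangular with diagonal entries $\pm1$. Thus row 1 is a basis of a summand $\mathbb Z^{18}$ of $\mathcal G$.

### 3.2. Three Seifert forms

Let $W_k=\begin{pmatrix}k&1\\0&1\end{pmatrix}$, which has polynomial $1+kx$. For $k=1,3,-1$ it is a Seifert matrix of $3_1,7_2,4_1$. Put $D_k=[2W_k]-[W_k]$. Passing to sums and differences of basis vectors shows $V\oplus V\cong2V\oplus2V$, so $2D_k=0$.

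The knots $8_{15}$ and $8_{21}$ are the Montesinos knots $M(\frac23,\frac23,\frac\epsilon2)$, with $\epsilon=1$ and $\epsilon=-1$ respectively. A Seifert surface is the pretzel surface $P(2,2,2\epsilon)$ with a Hopf band plumbed across each of its first two bands. For $i=1,2$, let $u_i$ run through bands $i$ and 3, and let $v_i$ be the core of the $i$th Hopf band. The Seifert form is
$$V(u_i,u_i)=1+\epsilon,\qquad V(u_1,u_2)=V(u_2,u_1)=\epsilon,\qquad V(u_i,v_i)=V(v_i,v_i)=1,$$
with all other values zero. The pairs $(u_1\mp u_2,\ v_1\mp v_2)$ split it as $2W_1\oplus2W_{1+2\epsilon}$.

The knot $8_{18}$ is the closure of $(\sigma_1\sigma_2^{-1})^4$. On the surface from Seifert's algorithm, let $a_i$ and $b_i$, for $i\in\mathbb Z_4$, run through consecutive $\sigma_1$-bands and consecutive $\sigma_2^{-1}$-bands. Then $\sum a_i=\sum b_i=0$. With suitable orientations and numbering, the nonzero values are
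$$V(a_i,a_i)=V(b_{i+1},b_i)=V(a_i,b_i)=1,$$
$$V(a_i,a_{i+1})=V(b_i,b_i)=V(a_{i+1},b_i)=-1.$$
Put $\alpha_i=a_i-a_{i+2}$ and $\beta_i=b_i-b_{i+2}$. The three pairs
$$(a_0+a_2,\,-b_0-b_2),\qquad(\alpha_1+\beta_1,\,\alpha_0),\qquad(\beta_0-\beta_1,\,\alpha_1-\alpha_0+\beta_0+\beta_1)$$
split $V$ as $(-2W_{-1})\oplus2W_1\oplus(-4W_1)$. Consequently
$$\phi(A)=D_1+D_3,\qquad\phi(8_{18})=D_1-[2W_{-1}],\qquad\phi(B)=2[2W_{-1}]=2\phi(4_1)=0.$$

For $(k,p)=(1,3)$ and $(3,11)$, the number $-2$ is a square modulo $p$. So $\partial_p[2W_k]=-\partial_p[W_k]$, which generates $\mathbb Z_4$. It follows that $D_1\ne0$, that $D_3\neq0$, and that
$$8_{15}\text{ and }-7_2\text{ have isomorphic linking forms on 11-torsion.}\tag{1}$$

### 3.3. The torsion

The knots $4_1,6_3,8_3,8_{12},8_{17},7_7,8_1,8_{13}$ have polynomials
$$1-x,\quad1+x+x^2,\quad1-4x,\quad1-3x+x^2,\quad1-x-2x^2-x^3,$$
$$1-x+x^2,\quad1-3x,\quad1+x+2x^2 .$$
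These are distinct. They are irreducible in $x$, and also in $t$, since the determinants $5,13,17,29,37,21,13,29$ are not squares.

The polynomial of $7_7$ has no root on the unit circle, and $\partial_7(7_7)$ has order 4. So $\phi(7_7)$ has order 4.

For $8_1$ and $8_{13}$, put $y=1/x\in E_f$, so that $E_f=\mathbb Q(y)(\sqrt{1+4y})$. For $8_1$ we have $1+4y=2^2+3^2$. For $8_{13}$ we have $y^2+y+2=0$, so $1+4y=(y+1)^2+(y+2)^2$. Whenever $1+4y=a^2+b^2$, the element $(a+\sqrt{1+4y})/b$ has norm $-1$. Every Hermitian form over $E_f$ is then isomorphic to its negative. So both classes are killed by 2.

Let $H\subset\mathcal G$ be generated by the ten elements of rows 2–4. We claim that if a combination of them equals $2g$ with $g\in\mathcal G$, then all its coefficients are even.

The element $g$ is torsion. Its components at $1+3x$ and $1+x$ are therefore forms of signature zero, hence of even rank, over imaginary quadratic fields. Their doubles vanish, because such forms are classified by rank, signature and determinant [S, Chapter 10]. Since $D_3\neq0$, the coefficient of $A$ is even. Since $D_1\ne0$, so is that of $8_{18}$. Rank modulo 2 at the eight polynomials above handles the other eight coefficients. This proves the claim.

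Taking $g=0$ gives $H\cong\mathbb Z_4\oplus\mathbb Z_2^9$ on the stated generators. The claim also gives $H\cap2\mathcal G=2H$. Since the torsion of $\mathcal G$ is killed by 4, $H$ is a finite pure subgroup. It is thus a summand of the kernel of $\mathcal G\to\mathbb Z^{18}$. All assertions about $\mathcal G$ are now proved.

## 4. Proof of the theorem

Take a relation in $\mathcal C$ among rows 1–6. By Section 3, its row 1 coefficients vanish. Double the relation and discard the even multiples of row 2 and of $C$, including the copies of $8_{18}$ coming from $B$. What remains is
$$n_1\,7_7+n_2(8_{15}-7_2-3_1)+n_3\,8_1+n_4\,8_{13}+n_5(8_{21}-3_1)=0 .$$
The determinants of $7_7,8_{15},7_2,3_1,8_1,8_{13},8_{21}$ are $21,33,11,3,13,29,15$. All are squarefree.

Proposition 2(a) with $p=7$ gives $n_1=0$. With $p=11$ and (1), it gives $n_2=0$. Propositions 2(b) and 3 with $p=13,29,5$ give $n_3=n_4=n_5=0$. (If a coefficient is negative, first negate the relation.)

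So the original relation involves only rows 2 and 6. Applying $\phi$ shows that the row 2 coefficients are even. Since $C\ne0$, its coefficient is even too. ∎

## 5. Proof of Proposition 3

Condition $(*)$ is unchanged by mirroring $J$, so we need not track chirality.

### 5.1. The knot $8_1$

The double cover $\Sigma=L(13,2)$ is surgery on a Hopf link with linking matrix $\Lambda=\begin{pmatrix}7&-1\\-1&2\end{pmatrix}$. For a lens space, $\tau(K,\chi)$ differs by at most 1 from the 3-manifold invariant $\sigma(\Sigma,\chi)$ [CG, Theorem 3]. Suppose $\chi$ takes values $0<n_1,n_2<13$ on the meridians. The surgery formula [CF, Theorem 6.7] for the Hopf link reads
$$\sigma(\Sigma,\chi)=-\Lambda_{12}-\operatorname{sign}\Lambda+\frac2{13^2}\sum_{i,j}(13-n_i)\Lambda_{ij}n_j .$$
For $\chi_r=(2r,r)$ with $1\le r\le6$, this equals $2r-1-4r^2/13$. The values for $r=2,3$ are $23/13$ and $29/13$, with sum 4. Hence $\tau(8_1,\chi_2)+\tau(8_1,\chi_3)\neq0$. Since $\chi_3=8\chi_2$ and $8^2=-1$ in $\mathbb F_{13}$, condition $(*)$ fails.

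### 5.2. Computing $\delta$

Let $G$ be the knot group, with abelianization $\deg:G\to\mathbb Z$, and let $m\in\mathbb F_p^\times$ have order $q$. A *colouring* is a map $c:G\to\mathbb F_p$, nonconstant on meridians, such that
$$c(gh)=c(g)+m^{\deg g}c(h).$$
It restricts to a nonzero character $\chi$ of $H_1(\Sigma_q)$, which is an $m$-eigenvector of the deck transformation.

Let $D=\operatorname{diag}(\zeta,\zeta^m,\dots,\zeta^{m^{q-1}})$, and let $S$ be the cyclic permutation matrix with $SDS^{-1}=D^m$. Put $\rho(g)=D^{c(g)}(tS)^{\deg g}$ and $s=t^q$.

Take a deficiency one presentation of $G$. Let $F$ be its Fox matrix with the column of a generator $P$ of nonzero degree deleted. Wada's formula ([W], [KL1, §4], [HKL, §7]) says
$$\frac{\det\rho(F)}{\det(I-\rho(P))}\doteq(1-s)\,\delta(K,\chi).\tag{2}$$
With $\zeta$ replaced by 1, the left side is $\doteq\delta(K,0)/(1-s)$.

By Gauss's lemma, a polynomial over $\mathbb Z[\zeta]$ is irreducible over $\mathbb Q(\zeta)$ if its reduction modulo $1-\zeta$ has the same degree and is irreducible over $\mathbb F_p$. By (F4), condition $(*)$ fails if $\delta(J,\chi)$ is irreducible and is not fixed, up to units, by $\zeta\mapsto\zeta^\iota$.

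### 5.3. The knot $8_{13}$

This is the two-bridge knot $29/11$. Its group is $\langle x,y\mid wx=yw\rangle$, where $w=x^{\epsilon_1}y^{\epsilon_2}\cdots y^{\epsilon_{28}}$ and $\epsilon_j=(-1)^{\lfloor11j/29\rfloor}$.

Let $w_j$ be the prefix of length $j$, and put $Z=\sum_{j=0}^{28}(-1)^jw_j$. Then $(\partial w/\partial y)(1-y)=1-Z$. The Fox derivative $F=(1-y)\,\partial w/\partial y-1$ therefore satisfies $F(1-y)=-(1-y)Z$. So (2) becomes $\det\rho(Z)\doteq(1-s)^2\delta$.

Take $m=-1$, $c(x)=1$ and $c(y)=-1$, so that $c(w_j)=j$. The degrees of $w_0,\dots,w_{14}$ are
$$0,1,2,1,0,-1,0,1,0,-1,-2,-1,0,1,0,$$
and $\deg w_{28-j}=-\deg w_j$. The sums of $\zeta^{j-14}$ over the prefixes of degree 2 and of degree 1 are
$$a=\zeta^{-12}+\zeta^4,\qquad b=\zeta^{-13}+\zeta^{-11}+\zeta^{-7}+\zeta^{-1}+\zeta^3+\zeta^5+\zeta^9 .$$
The sum for degree 0 is $r=-(a+\bar a+b+\bar b)$, since the 29 powers of $\zeta$ add to zero. Put $d=a+\bar a+b$. Multiplying $\rho(Z)$ by $D^{-14}$, we find
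$$\det\rho(Z)=\begin{vmatrix}at^2+r+\bar at^{-2}&-bt-\bar bt^{-1}\\-\bar bt-bt^{-1}&\bar at^2+r+at^{-2}\end{vmatrix}=(s-2+s^{-1})\big(|a|^2(s+2+s^{-1})-|d|^2\big).$$
Hence $\delta\doteq s^2+(2-R)s+1$, where $R=|d|^2/|a|^2$.

Modulo $1-\zeta$ we have $R=121/4$. The discriminant $R(R-4)$ is then a square times $105\equiv2\cdot3^2$. Since 2 is not a square modulo 29, $\delta$ is irreducible.

Here $\iota=12$. Map $\mathbb Z[\zeta]$ to $\mathbb F_{29}[h]/(h^3)$ by $\zeta^k\mapsto1+kh+k^2h^2/2$. For a sum of $n$ powers,
$$\Big|\sum\zeta^k\Big|^2\longmapsto n^2+\Big(n\sum k^2-\big(\sum k\big)^2\Big)h^2 .$$
The triple $(n,\sum k,\sum k^2)$ is $(2,-8,160)$ for $a$ and $(11,-15,775)$ for $d$. Thus $R\mapsto(5+6h^2)/(4+24h^2)$, whose $h^2$ coefficient is nonzero. The substitution $\zeta\mapsto\zeta^{12}$ sends $h^2$ to $-h^2$, so it changes $R$. Condition $(*)$ fails.

### 5.4. One coefficient for two closed 3-braids

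The knots $8_{21}$ and $8_{17}$ are the closures of
$$\sigma_1^3\sigma_2^{-1}\sigma_1\sigma_2^{-1}(\sigma_1\sigma_2)^{-3}\qquad\text{and}\qquad\sigma_1^2\sigma_2^{-1}\sigma_1\sigma_2^{-1}\sigma_1\sigma_2^{-2}.$$
The first word is conjugate to the usual one, $\sigma_1^{-3}\sigma_2^{-1}\sigma_1^2\sigma_2^{-2}$. We take $(q,p)=(2,5)$ for $8_{21}$ and $(q,p)=(3,13)$ for $8_{17}$.

The three Wirtinger generators at each level of a braid have the same product $P$, and a full twist conjugates them by $P$. This gives presentations with generators $g_k$ and $P$:
$$8_{21}:\quad P=g_1(P^{-1}g_5P)g_4=g_2g_1g_4=g_3g_2g_4=g_3g_4g_6=g_5g_3g_6=g_5g_6(Pg_4P^{-1}),$$
$$8_{17}:\quad P=g_1g_6g_3=g_2g_1g_3=g_2g_3g_5=g_4g_2g_5=g_4g_5g_7=g_6g_4g_7=g_6g_7g_8=g_6g_8g_3.$$
The $k$th word contains $g_k$. Dividing each row of $F$ on the left by its diagonal entry gives a matrix $I+N$, as follows.

- A word $g_kg_ig_j$ gives $N_{ki}=g_k$ and $N_{kj}=g_kg_i$.
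- A word $g_ig_kg_j$ gives $N_{ki}=g_i^{-1}$ and $N_{kj}=g_k$.
- The exceptions, for $8_{21}$, are $N_{15}=g_1P^{-1}$, $N_{14}=g_1P^{-1}g_5P$ and $N_{64}=g_6P$.

View $N$ as a directed graph with two edges leaving each vertex. The *weight* of a walk is the product of its entries, and its *degree* is the degree of its weight. Every simple cycle has positive degree. Those of degree at most $q$ are listed below by their vertices.

| Knot | Degree 1 | Degree 2 | Degree 3 |
|---|---|---|---|
| $8_{21}$ | 34, 56, 3215 | 324 | not needed |
| $8_{17}$ | 23, 45, 67 | 213, 678 | 4235, 6457 |

Closed walks are built from simple cycles. So the closed walks $\gamma$ of degree $q$ that are not proper powers are the following, with weights $w_\gamma$ given up to conjugacy.

| Knot | $\gamma$ | $w_\gamma$ |
|---|---|---|
| $8_{21}$ | 324 | $g_2g_1$ |
| | 321534 | $g_2g_1P^{-1}g_5g_3g_2$ |
| | 532156 | $g_3g_2g_1P^{-1}g_5g_3$ |
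| $8_{17}$ | 4235 | $P$ |
| | 6457 | $P$ |
| | 21323 | $g_1g_6g_1$ |
| | 67867 | $g_4g_7g_4$ |

Put $\eta(k)=\operatorname{tr}D^k$. Expand
$$-\log\det\rho(I+N)=\sum_{n\ge1}\frac{(-1)^n}{n}\operatorname{tr}\rho(N^n)$$
as a sum over closed walks. Only degrees divisible by $q$ contribute. Each of the three cycles of degree 1 has even length, and its weight satisfies $\rho(w)^q=sI$. Its $q$th power therefore contributes $s$. Writing $|\gamma|$ for length, we get
$$\det\rho(I+N)=1-\Big(3+\sum_\gamma(-1)^{|\gamma|}\eta\big(c(w_\gamma)\big)\Big)s+\cdots.\tag{3}$$

By (2) we can normalize $\delta(K,\chi)=1-Ts+\cdots\in\mathbb Z[\zeta][s]$. Replacing $\zeta$ by 1 gives
$$(1-s)^2\,\delta(K,\chi)\equiv\delta(K,0)\pmod{1-\zeta}.\tag{4}$$
Both knots are fibered, of genus $g=2$ and $g=3$ respectively. The twisted first homology of the fiber has dimension $2g-1$, so $\delta(K,\chi)$ has degree $2g-2$.

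### 5.5. The knot $8_{21}$

Take $m=-1$, colour $g_1,\dots,g_6$ by $3,2,1,1,1,0$, and put $c(P)=0$. The three weights have colours $-1,2,2$, and $\det(I-\rho(P))=1-s^3$. By (2) and (3),
$$T=2-\eta(1)+2\eta(2)=-3(\zeta+\zeta^{-1}).$$
Here $\iota=2$, and $\zeta\mapsto\zeta^2$ changes $T$.

Also $\delta(8_{21},0)=(s^2+s+1)(s^2-7s+1)$. By (4), the quadratic $\delta(8_{21},\chi)$ reduces to $s^2+s+1$, which is irreducible over $\mathbb F_5$. Condition $(*)$ fails.

### 5.6. The knot $8_{17}\#8_{17}^r$

Let $K=8_{17}$. For $q=3$,
$$\delta(K,0)=1-s-34s^2-101s^3-34s^4-s^5+s^6\equiv(1-s)^2(1+s+6s^2+s^3+s^4)\pmod{13}.$$
The quartic is $s^2(v^2+v+4)$, where $v=s+s^{-1}$. The quadratic in $v$ has discriminant 11, and $v^2-4\in\mathbb F_{169}$ has norm 8. Neither is a square modulo 13, so the quartic is irreducible. By (4), $\delta(K,\chi)$ is irreducible for every colouring.

Here are two colourings, with $T$ computed from (2) and (3). We use $\det(I-\rho(P))=1-\eta(c(P))s+\cdots$ and $\eta(k)=\zeta^k+\zeta^{3k}+\zeta^{9k}$.

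| $m$ | $c(g_1),\dots,c(g_8)$ | $c(P)$ | $c(g_1g_6g_1)$ | $c(g_4g_7g_4)$ | $T$ |
|---|---|---|---|---|---|
| 3 | $0,7,1,2,5,11,10,3$ | 3 | 7 | 11 | $2+\eta(1)-2\eta(7)$ |
| 9 | $0,9,10,5,6,1,2,11$ | 0 | 9 | 12 | $5-\eta(1)-\eta(-1)$ |

The four numbers $\eta(\pm1),\eta(\pm7)$ are linearly independent over $\mathbb Q$. So the first $T$ is not real, while the second is real and irrational. The same holds for their Galois conjugates. Since $|H_1(\Sigma_3(K))|=|\delta(K,0)(1)|=13^2$, these two eigenvectors span all the characters.

Reversal inverts both $s$ and the deck transformation. It therefore exchanges the two eigenlines, and $\delta(K^r,\psi)\doteq\delta(K,-\psi)$ by (F4).

Suppose $K\#K^r$ is slice. The characters in (F1) form a nonzero deck-invariant subspace, which contains an eigenvector $(\chi,\psi)$. As characters for $K$, the components $\chi$ and $\psi$ lie on different eigenlines. By (F1) and (F2), $\delta(K,\chi)\,\delta(K,-\psi)$ is a norm.

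If both components are nonzero, the two irreducible self-conjugate factors must coincide. But one has real $T$ and the other does not.

If one component is zero, the irreducible quartic belonging to the other divides the rational polynomial $\delta(K,0)$. Since $T\notin\mathbb Q$, a different Galois conjugate of that quartic divides it too. This is impossible in degree 6.

Hence $C\ne0$. This completes the proof of Proposition 3 and of the theorem. ∎
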